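\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\title[Generic actions beyond the Ribes--Zalesski\u\i{} property]{Generic actions on the rational Urysohn space\\ beyond the Ribes--Zalesski\u\i{} property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathbb B}
\newcommand{\K}{\mathbb K}
\newcommand{\X}{\mathbb X}
\newcommand{\QU}{{\mathbb Q\mathbb U}}
\newcommand{\inv}{^{-1}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\FSym}{\operatorname{FSym}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

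\begin{abstract}
C.~Rosendal proved that a finitely generated group with the Ribes--Zalesski\u\i{} property has a comeagre conjugacy class of isometric actions on the rational Urysohn space. We give a necessary and sufficient condition for a countable group to have such a class. We deduce that the converse of Rosendal's theorem holds for free products, but fails in general: there are continuum many $2$-generated elementary amenable groups that have a generic action and are not even residually finite.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Representations on the rational Urysohn space}
Let $\QU$ be the rational Urysohn space, i.e., the countable ultrahomogeneous rational metric space containing all finite rational metric spaces. Give $G=\Isom(\QU)$ the permutation group topology, and let $G_A$ denote the pointwise stabiliser of a finite set $A$. For a countable group $\Gamma$, the homomorphisms $\pi\colon g\mapsto g^\pi$ from $\Gamma$ to $G$ form a Polish space $\Isom(\Gamma,\QU)$, with basic open sets
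$$
U(\pi,A,S)=\{\tau\mid s^\tau a=s^\pi a\text{ for all }a\in A,\ s\in S\},
$$
where $A\subseteq\QU$ and $S\subseteq\Gamma$ are finite. The group $G$ acts on this space by conjugation, and $\pi$ is {\em generic} if its orbit is comeagre. Below, ``generic representation'' always refers to this setting.

A {\em $\Gamma$-space} is a countable rational metric space with an isometric action of $\Gamma$. We write $\QU^\pi$ for the $\Gamma$-space given by $\pi$. We shall use two known results. The first is a theorem of V.~V.~Uspenski\u\i{} \cite{usp}, in the form of \cite[Theorem 2]{R2}, combined with ultrahomogeneity. The second follows from \cite[Proposition 7 and Lemma 9]{R2} and goes back to \cite{ivanov,KR}.
\begin{itemize}
\item[(U)] If $X$ is a $\Gamma$-space, then any isometric map from a finite subset of $X$ into $\QU$ extends, for some $\tau$, to an equivariant isometric embedding $X\to\QU^\tau$.
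\item[(T)] $\Gamma$ has a generic representation if and only if, for every finite $A\subseteq\QU$, every non-empty open subset of $\Isom(\Gamma,\QU)$ contains a non-empty open $W$ such that $G_A\cdot W_0\cap W_1\neq\emptyset$ for all non-empty open $W_0,W_1\subseteq W$.
\end{itemize}

\subsection{Products of subgroups and earlier work}
A group has the {\em Ribes--Zalesski\u\i{} property}, or (RZ), if all products $H_1\cdots H_n$ of finitely generated subgroups are closed in the profinite topology. Free groups have (RZ) \cite{RZ}, and T.~Coulbois \cite{coulbois} showed that it is preserved by free products. Extending work of S.~Solecki \cite{solecki}, Rosendal proved that (RZ) is equivalent to the finite approximability of isometric actions \cite{R1}, and that a finitely generated group with (RZ) has a generic representation \cite{R2}.

By a result of M.~Doucha and M.~Malicki \cite[Theorem 2.1]{DM}, together with \cite{R1}, a finitely generated group has (RZ) exactly when it has a generic representation {\em all of whose orbits are finite}. This leaves open whether infinite orbits can occur. Y.~Glasner, D.~Kitroser and J.~Melleray \cite{GKM} characterised the groups with a generic action on a countable set, and asked for the corresponding description for other Polish groups. We give one for $\Isom(\QU)$.

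\subsection{Results}
A {\em product set} in $\Gamma$ is a finite, possibly empty, union of sets $H_1\cdots H_ng$, where $g\in\Gamma$ and the $H_i$ are finitely generated subgroups. Products and translates of product sets are product sets.

\begin{defi}
A {\em $\Gamma$-graph} is a connected graph on which $\Gamma$ acts with finitely many orbits of vertices and of edges and with finitely generated vertex stabilisers, together with invariant positive rational edge lengths for which every edge is a shortest path between its endpoints. Its vertex set is a $\Gamma$-space under the path metric. A {\em morphism} from a $\Gamma$-graph to a $\Gamma$-space is an equivariant map that preserves the distance between adjacent vertices.
\end{defi}

Morphisms are $1$-Lipschitz, but need not be injective. In a $\Gamma$-graph, the sets $\{g\mid d(x,gy)<r\}$ are always product sets. Genericity turns out to depend on their complements.

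\begin{thm}\label{main}
A countable group $\Gamma$ has a generic representation if and only if it is finitely generated and every $\Gamma$-graph $Y$ has a morphism $\phi$ into a $\Gamma$-graph $Z$ such that
\begin{equation}\tag{$*$}
\{g\in\Gamma\mid d_Z(x,gy)\geq r\}\text{ is a product set for all }x,y\in\phi(Y)\text{ and }r>0.
\end{equation}
\end{thm}

Rosendal's theorem is the case in which $Z$ can always be taken finite. For free products, nothing else can happen.

\begin{thm}\label{free}
A free product of two non-trivial countable groups has a generic representation if and only if both factors are finitely generated and have (RZ). In particular, a finitely generated group $\Gamma$ has (RZ) if and only if $\Gamma*\Z$ has a generic representation.
\end{thm}

In general, however, Theorem \ref{main} covers strictly more groups. Let $\Alt(\N)$ be the group of even finitary permutations of $\N$.

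\begin{thm}\label{example}
There are continuum many non-isomorphic $2$-generated groups $\Gamma$ that have a generic representation and fit into an exact sequence
$$
1\to\Alt(\N)\to\Gamma\to(\Z/2)\wr\Z\to1 .
$$
\end{thm}

These groups contain an infinite simple group, so they are not residually finite and fail (RZ). Their generic representations therefore have infinite orbits.

\section{Existence of generic representations}

Say that an open set $W\subseteq\Isom(\Gamma,\QU)$ is {\em determined over} $A\subseteq\QU$ if, for all $a,a'\in A$ and $g\in\Gamma$, the distance $d(a,g^\tau a')$ is the same for all $\tau\in W$.

\begin{lemma}\label{det}
A countable group $\Gamma$ has a generic representation if and only if, for every non-empty finite $A$, every non-empty open set contains a non-empty open set determined over $A$. In this case $\Gamma$ is finitely generated.
\end{lemma}

\begin{proof}
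The functions $\tau\mapsto d(a,g^\tau a')$ are locally constant and $G_A$-invariant, so any $W$ as in (T) is determined over $A$.

Conversely, let $W$ be determined over $A$, and let $U(\tau_i,C,S)\subseteq W$ for $i=0,1$, with $A\subseteq C$ and $1\in S$. The map $g^{\tau_0}a\mapsto g^{\tau_1}a$ is a well-defined isometry. So we get an invariant pseudometric on $\QU^{\tau_0}\sqcup\QU^{\tau_1}$ by keeping the metric on each part and declaring the distance from $x\in\QU^{\tau_0}$ to $y\in\QU^{\tau_1}$ to be
$$
\inf_{g\in\Gamma,\,a\in A}\ d(x,g^{\tau_0}a)+d(g^{\tau_1}a,y).
$$
Let $q$ be a common denominator of the distances within the finite sets $S^{\tau_i}C$. Round the pseudometric up to $\frac1q\Z$, which preserves the triangle inequality, and identify points at distance $0$. By (U), we obtain $\tau$ and equivariant maps $\theta_i\colon\QU^{\tau_i}\to\QU^\tau$ that are isometric on $S^{\tau_i}C$ and the identity on $A$. Choose $h_i\in G$ such that $h_i\theta_i$ is the identity on $S^{\tau_i}C$. Then $h_i\in G_A$ and $h_i\cdot\tau\in U(\tau_i,C,S)$. So $W$ is as in (T).

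Finally, suppose that $U(\sigma,B,S)$ is determined over $\{a\}$, where $a\in B$ and $1\in S$, and that some $g\in\Gamma$ lies outside $\Lambda=\langle S\rangle$. Take any integer $M>\operatorname{diam}(S^\sigma B)$. Induce the action of $\Lambda$ on $(\QU^\sigma,\min(d,M))$ to $\Gamma$, placing distinct copies at distance $M$. By (U), this yields $\tau\in U(\sigma,B,S)$ with $d(a,g^\tau a)=M$. As $M$ can vary, this is a contradiction.
\end{proof}

For the rest of this section, $\Gamma$ has a finite symmetric generating set $S\ni1$, and $U(\sigma,B)=U(\sigma,B,S)$. These sets form a basis. We now translate between open sets and $\Gamma$-graphs.

If $Y$ is a $\Gamma$-graph, $F\subseteq Y$ is a finite set meeting every orbit, and $j\colon F\to\QU$ is a map, then
$$
O(Y,j)=\{\tau\mid j\text{ extends to a morphism }Y\to\QU^\tau\}
$$
is open, since there are finitely many orbits of edges and the stabilisers are finitely generated. In the other direction we have the following.

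\begin{lemma}\label{graph}
For every $\sigma$ and non-empty finite $B\subseteq\QU$, there are a $\Gamma$-graph $Z(\sigma,B)$ and vertices $\hat b$, $b\in B$, with the following property. For every morphism $\theta\colon Z(\sigma,B)\to X$, there are $\tau\in U(\sigma,B)$ and an equivariant isometric embedding $\iota\colon X\to\QU^\tau$ with $\iota\theta(\hat b)=b$ for all $b\in B$.
\end{lemma}

\begin{proof}
Let $C=S^\sigma B$. The vertex set is the quotient of $\Gamma\times C$ by the identifications $(gs,b)\sim(g,s^\sigma b)$, for $s\in S$ and $b\in B$. Let $\hat c$ be the class of $(1,c)$. Its stabiliser is an image of the fundamental group of the finite graph on $C$ with an $s$-labelled edge from each $b\in B$ to $s^\sigma b$, so it is finitely generated.

For distinct $c,c'\in C$, join $g\hat c$ to $g\hat c'$ by an edge of length $d(c,c')$. The map $g\hat c\mapsto g^\sigma c$ into $\QU$ shows that lengths are well defined and that edges are shortest paths. The graph is connected because $S$ generates $\Gamma$. A morphism $\theta$ is isometric on $\{\hat c\mid c\in C\}$, so (U) gives $\tau$ and $\iota$ with $\iota\theta(\hat c)=c$ for all $c\in C$. Then $s^\tau b=\iota\theta(s\hat b)=s^\sigma b$ for $s\in S$ and $b\in B$.
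\end{proof}

Call a morphism $\phi\colon Y\to Z$ of $\Gamma$-graphs {\em rigid} if every morphism from $Z$ to a $\Gamma$-space is isometric on $\phi(Y)$.

\begin{lemma}\label{rigid}
$\Gamma$ has a generic representation if and only if every $\Gamma$-graph has a rigid morphism into some $\Gamma$-graph.
\end{lemma}

\begin{proof}
Suppose there is a generic representation, and let $Y$ be a $\Gamma$-graph. By (U), some $O(Y,j)$ is non-empty. Let $A$ be the range of $j$. By Lemma \ref{det}, $O(Y,j)$ contains a set $U(\sigma,B)$ determined over $A$, with $A\subseteq B$. Put $Z=Z(\sigma,B)$. Lemma \ref{graph}, applied to the identity of $Z$, gives $\tau\in U(\sigma,B)$ and $\iota\colon Z\to\QU^\tau$. The morphism $Y\to\QU^\tau$ extending $j$ has image $\iota(\Gamma\hat A)$, so we obtain a morphism $\phi\colon Y\to Z$ with image $\Gamma\hat A$. For any morphism $\theta$ on $Z$, Lemma \ref{graph} gives $\tau'\in U(\sigma,B)$ such that, for $a,a'\in A$ and $g\in\Gamma$,
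$$
d\big(\theta(\hat a),\theta(g\hat a')\big)=d(a,g^{\tau'}a')=d(a,g^\tau a')=d_Z(\hat a,g\hat a').
$$
So $\phi$ is rigid.

Conversely, let $U(\sigma,B)$ and $A\subseteq B$ be given, and let $\phi\colon Z(\sigma,B)\to Z$ be rigid. Take $\tau\in U(\sigma,B)$ and $\iota\colon Z\to\QU^\tau$ from Lemma \ref{graph}. Let $F\supseteq\phi(\hat B)$ be a finite set meeting every orbit of $Z$. Then $O(Z,\iota|_F)\cap U(\sigma,B)$ is an open set containing $\tau$, and by rigidity it is determined over $A$. Now apply Lemma \ref{det}.
\end{proof}

We recall from \cite{R1} how paths correspond to products. In a $\Gamma$-graph, choose representatives $v_i$ of the vertex orbits, with stabilisers $H_i$, and representatives $(v_i,fv_j)$ of the orbits of oriented edges. There is a path from $v_{i_0}$ to $gv_{i_k}$ whose $l$th edge is a translate of $(v_{i_{l-1}},f_lv_{i_l})$, for each $l$, if and only if
\begin{equation}\label{path}
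g\in H_{i_0}f_1H_{i_1}\cdots f_kH_{i_k}.
\end{equation}
Only finitely many such types of path have length below a given bound. Hence each set $P(u,v,\alpha)=\{g\mid d(u,gv)\leq\alpha\}$ is a product set.

Theorem \ref{main} follows from Lemmas \ref{det} and \ref{rigid} and the next two lemmas.

\begin{lemma}
A rigid morphism $\phi\colon Y\to Z$ satisfies $(*)$.
\end{lemma}

\begin{proof}
Let the edge lengths of $Z$ lie in $\frac1q\Z$ and be at most $L$. We claim that for distinct $u,v\in\phi(Y)$ there is an oriented edge $(b,b')$ with
\begin{equation}\label{geo}
d(b,u)+d(u,v)+d(v,b')=d(b,b').
\end{equation}
Suppose not. Then $\{u,v\}$ is not an edge, and for every oriented edge the left side exceeds the right by at least $1/q$. The same holds for all translates of $(u,v)$ and $(v,u)$. Fix a positive integer $k_0\geq2qL$ and put $\epsilon=1/(2qk_0)$. Add the translates of $\{u,v\}$ as new edges of length $d(u,v)-\epsilon\geq1/(2q)$, and let $d'$ be the new path metric. A path that joins the ends $b,b'$ of an old edge and uses $k\geq1$ new edges has length at least
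$$
\max\big\{k/(2q),\ d(b,b')+1/q-k\epsilon\big\}\geq d(b,b').
$$
Here we use the first term when $k\geq k_0$ and the second otherwise. So the identity map $Z\to(Z,d')$ is a morphism that shortens $d(u,v)$, contrary to rigidity.

Now let $x,y\in\phi(Y)$ and $r>0$. We have
$$
\{g\mid d(x,gy)\geq r\}=\bigcup P(x,b,\alpha)\,P(b',y,\beta),
$$
where $(b,b')$ runs over representatives of the oriented edges, and $\alpha,\beta\in\frac1q\N$ satisfy $\alpha+r+\beta\leq d(b,b')$. Indeed, $\subseteq$ is \eqref{geo} for $(u,v)=(x,gy)$, and $\supseteq$ is the triangle inequality. The union is finite.
\end{proof}

\begin{lemma}
If $\phi\colon Y\to Z$ satisfies $(*)$, then $Y$ has a rigid morphism.
\end{lemma}

\begin{proof}
Let $M$ be an integer exceeding all edge lengths of $Y$ and $Z$. Adjoin to $Z$ a fixed vertex, joined to all others by edges of length $M/2$. This replaces $d_Z$ by $\min(d_Z,M)$ on the old vertices and preserves the hypothesis. So we may assume that $Z$ has diameter at most $M$. Its metric $d$ then takes finitely many values.

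Let $F\subseteq\phi(Y)$ be a finite set meeting every orbit of $\phi(Y)$. For $x,y\in F$ and each positive value $r$ of $d$, write $\{g\mid d(x,gy)\geq r\}$ as a finite union of sets $H_1\cdots H_nf$ with $n\geq1$. For each of these sets, adjoin new orbits $\Gamma/H_1,\ldots,\Gamma/H_n$ with base points $v_1,\ldots,v_n$, and all translates of
\begin{itemize}
\item the {\em short} edges $\{x,v_1\},\{v_1,v_2\},\ldots,\{v_{n-1},v_n\}$, of length $M$,
\item the {\em long} edge $\{v_n,fy\}$, of length $nM+r$.
\end{itemize}
No edge is both short and long, as this would require $n=1$ and $fy\in H_1x$, whereas $d(x,hfy)\geq r$ for $h\in H_1$. Call the resulting graph $Z'$.

A path that leaves $Z$ and returns has length at least $2M$, so distances in $Z$ are unchanged. Short edges are shortest paths, since all edges at a new vertex have length at least $M$. Consider a path from $v_n$ to $fy$, and follow it until it first meets $Z$. If this part uses a long edge or more than $n$ short edges, its length is at least $nM+r$. Otherwise it consists of exactly $n$ short edges and ends at $h\inv x$ for some $h\in H_1\cdots H_n$. The rest of the path then has length at least $d(x,hfy)\geq r$. So $Z'$ is a $\Gamma$-graph and $\phi\colon Y\to Z'$ is a morphism.

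Let $\theta$ be a morphism on $Z'$, and suppose $d(x,gy)=r>0$ with $x,y\in F$. Then $g=hf$ with $h\in H_1\cdots H_n$, for one of the sets chosen for $(x,y,r)$. The vertex $hv_n$ is joined to $x$ by $n$ short edges and to $gy$ by a long edge. Hence
$$
d\big(\theta(x),\theta(gy)\big)\geq(nM+r)-nM=r.
$$
As $\theta$ is $1$-Lipschitz, it is isometric on $\phi(Y)$.
\end{proof}

The following consequence involves only subgroups. When $\mathcal F$ is the family of finite index subgroups of a finitely generated group, it is Rosendal's theorem.

\begin{cor}\label{suff}
Let $\mathcal F$ be a non-empty family of finitely generated subgroups of $\Gamma$, closed under conjugation and finite intersections, such that
\begin{enumerate}
\item[(a)] $H\backslash\Gamma/K$ is finite for all $H,K\in\mathcal F$,
\item[(b)] if $H_1,\ldots,H_n\leq\Gamma$ are finitely generated and $g\notin H_1\cdots H_n$, then there are $K_i\in\mathcal F$ with $H_i\leq K_i$ and $g\notin K_1\cdots K_n$.
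\end{enumerate}
Then $\Gamma$ has a generic representation.
\end{cor}

\begin{proof}
Let $Y$ be a $\Gamma$-graph, with notation as in \eqref{path}. For each representative edge $(v_i,fv_j)$ and each shorter type of path from $\Gamma v_i$ to $\Gamma v_j$, including the empty path when $i=j$, we have $f\notin H_{i_0}f_1\cdots f_kH_{i_k}$. These are finitely many conditions. By (b) and the closure properties of $\mathcal F$, they remain true when each $H_i$ is replaced by a suitable $K_i\in\mathcal F$ containing it.

Give $Z=\bigsqcup\Gamma/K_i$ the images of the edges of $Y$, with the same lengths. The conditions say precisely that there are no loops, that lengths are well defined, and that edges are shortest paths. So $Z$ is a $\Gamma$-graph and $Y\to Z$ is a morphism. The set in $(*)$ is a union of double cosets of the stabilisers of $x$ and $y$, which is a finite union by (a).
\end{proof}

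\section{Obstructions to generic representations}

The graph in the next proof is adapted from \cite{R1}.

\begin{prop}\label{nec}
Suppose $\Gamma$ has a generic representation, $H_1,\ldots,H_n\leq\Gamma$ are finitely generated, and $g\notin H_1\cdots H_n$. Then there are finitely generated $K_i\geq H_i$ such that $g\notin K_1\cdots K_n$ and each $\Gamma\setminus K_i$ is a product set.
\end{prop}

\begin{proof}
Let $Y$ consist of the orbits $\Gamma/H_i$, with base points $v_i$, and a fixed vertex $o$. Its edges are the translates of $\{v_i,v_{i+1}\}$, of length $1$, and of $\{v_1,gv_n\}$ and $\{o,v_i\}$, of length $n$. A path of length less than $n$ from $v_1$ to $gv_n$ would give $g\in H_1\cdots H_n$, so $Y$ is a $\Gamma$-graph. Take $\phi$ as in Theorem \ref{main}, and let $K_i$ be the stabiliser of $\phi(v_i)$. Then $g\notin K_1\cdots K_n$, since $d(\phi(v_1),g\phi(v_n))>n-1$. Also $\Gamma\setminus K_i$ is the set in $(*)$ for $x=y=\phi(v_i)$ and small $r$.
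\end{proof}

Call a set {\em thin} if it is a finite union of sets $H_1\cdots H_ng$ in which all $H_i$ are finitely generated and of infinite index.

\begin{cor}\label{thin}
If $\Gamma$ has a generic representation and is not thin, then $\Gamma$ has (RZ).
\end{cor}

\begin{proof}
It suffices to show that the subgroups $K=K_i$ of Proposition \ref{nec} have finite index. Write $\Gamma\setminus K$ as a finite union of sets $P=H_1\cdots H_mg$. Let $N$ be a finite index normal subgroup contained in all the factors of finite index that occur. If $P$ has such a factor, then $P=PN$, so $P\cap N=\emptyset$ because $1\notin P$. Thus $N$ is covered by $K$ and a thin set. If $K$ had infinite index, $\Gamma$ would be thin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Finite generation and (RZ) both pass to free factors and, by \cite{coulbois}, to free products. In view of Corollaries \ref{suff} and \ref{thin}, it remains to show that a non-trivial free product $\Gamma$ is not thin.

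Identify $\Gamma$ with the edge set of its Bass--Serre tree $T$, so that the geodesic from $1$ to $\gamma$ runs through the initial segments of the normal form of $\gamma$. Let $H$ be finitely generated and of infinite index, and let $T_H$ be the subtree spanned by the edges in $H$. It has finitely many $H$-orbits of edges, so $T_H\neq T$ and all edges of $T_H$ lie within bounded distance of $T\setminus T_H$. As $T$ has no leaves, $T_H$ contains no half-tree. Hence, given an edge $\gamma$ of $T_H$, every reduced word has a reduced extension $w$ with $\gamma w\notin T_H$. By convexity, this persists under further extension of $w$.

Given finitely many such $H$, treat representatives $\gamma$ of all the edge orbits in turn. We obtain a reduced word $w$ that is not a subword of the normal form of any element of any of these subgroups. The normal form of an element of $H_1\cdots H_ng$ is a concatenation of boundedly many single letters and subwords of normal forms of the factors. So, for any thin set, there is a word $w$ whose number of disjoint occurrences is bounded on that set. It is not bounded on $\Gamma$.
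\end{proof}

\begin{cor}
A finitely generated, recursively presented group $\Gamma$ that contains the square of a non-abelian free group has no generic representation. This applies to ${\rm SL}_n(\Z)$ for $n\geq4$.
\end{cor}

\begin{proof}
By C.~F.~Miller \cite{miller}, there is a non-trivial finitely presented group $F/R$, with $F$ free of finite rank, all of whose non-trivial quotients have unsolvable word problem. Embed $F\times F$ in $\Gamma$. The Miha\u\i lova subgroup $H=\{(u,v)\mid uR=vR\}$ is finitely generated \cite{mih}. Pick $g\in(F\times F)\setminus H$. If there were a generic representation, Proposition \ref{nec} would give $K\geq H$ omitting $g$ such that $K$ and its complement are product sets. Product sets are recursively enumerable, so $\{u\in F\mid(u,1)\in K\}$ would be a recursive proper normal subgroup containing $R$. This is impossible.
\end{proof}

\section{Generic representations without property (RZ)}

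We now prove Theorem \ref{example}. The group will be generated by two permutations of a chain of finite cycles of rapidly growing lengths. This recalls B.~H.~Neumann's groups \cite{neumann}, except that our cycles are linked to each other. Modulo finitary permutations, we obtain a near action of the lamplighter group in the sense of Y.~Cornulier \cite{cornulier}. Each finitely generated subgroup will either have finite orbits or contain the alternating group of a cofinite set. A similar dichotomy for actions of free groups is due to A.~Yu.~Olshanskii \cite{olsh}.

\subsection{The lamplighter group}
Let $\B=\F_2[z^{\pm1}]$ and $\K=\F_2(z)$, where $\F_2$ is the field with two elements. The {\em support} of $u\in\B$ is its set of exponents. Multiplication in $\K\rtimes\Z$ is $(c,m)(c',m')=(c+z^mc',m+m')$, and we call $m$ the {\em slope} of $(c,m)$. The lamplighter group is $Q=\B\rtimes\Z$. Its normal subgroups $Q_N=(z^N-1)\B\rtimes N\Z$ form a basis at the identity for the profinite topology.

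\begin{lemma}\label{cluster}
Let $D,E,N$ be positive integers with $2D\leq E$, $E\mid N$ and $N>(n+1)E$, and let $p_0=0,p_1,\ldots,p_n\in\Z$. There are integers $p'_0=0,p'_1,\ldots,p'_n$ with $p_i'\equiv p_i\pmod E$ and $|p'_i|\leq2(n+1)^2E$ such that, whenever $|e|\leq2D$,
$$
p_i-p_l\equiv e\pmod N\quad\Longleftrightarrow\quad p'_i-p'_l=e.
$$
Moreover, if $u_0,\ldots,u_n\in\B$ are supported in $[-D,D]$ and $z^N-1$ divides $\sum u_iz^{p_i}$, then $\sum u_iz^{p'_i}=0$.
\end{lemma}

\begin{proof}
Join $i$ and $l$ if $p_i-p_l$ is congruent modulo $N$ to an element of $[-2D,2D]$. Using a spanning tree, lift the residues $p_i\bmod N$ in each component to a set of integers of diameter at most $nE$, lifting $p_0$ to $0$. As $N>(n+1)E$, the equivalence holds within components. Number the components $0,1,\ldots$, starting with that of $0$. For $k\geq1$, translate the $k$th by a multiple of $E$ so that one of its points lies in $k(2n+3)E+[0,E)$. Distinct components are now more than $2D$ apart, which proves the first statement.

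It follows that $(p_i+e\bmod N)\mapsto p'_i+e$, for $|e|\leq D$, is a well-defined bijection from a subset of $\Z/N$ to a subset of $\Z$. It matches the coefficients of the two sums.
\end{proof}

Subgroup separability of $Q$ is known, see \cite{GK}. We need more.

\begin{lemma}\label{lamp}
$Q$ has (RZ).
\end{lemma}

\begin{proof}
Finitely generated subgroups of $\B$ are finite, and $Q$ is residually finite. Given finitely many other subgroups, let $m$ be a common multiple of their least positive slopes and put $y=z^m$. Each meets $\B\rtimes m\Z$ in a finite index subgroup $B_i\langle s_i\rangle$, where $s_i$ has slope $m$ and $B_i$ is an $\F_2[y^{\pm1}]$-submodule of $\B$. This form is preserved by conjugation, so it suffices to show that products of such subgroups are closed in $\B\rtimes m\Z$. Factoring out the normal subgroup $\sum B_i$, we must show that $\langle s_1\rangle\cdots\langle s_n\rangle$ is closed in $V\rtimes\Z$, where $V$ is a finitely generated $\F_2[y^{\pm1}]$-module and $s_i=(v_i,1)$.

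Write $V=V_0\oplus V_1$ with $V_0$ finite and $V_1$ free. With $p_i=k_1+\cdots+k_i$, we have
$$
s_1^{k_1}\cdots s_n^{k_n}=\Big(\sum_{i=1}^n\frac{y^{p_i}-y^{p_{i-1}}}{y-1}\,v_i,\ p_n\Big).
$$
Let $(v,e)$ be in the closure. Choose $D>|e|$ such that the $V_1$-coordinates of the $v_i$ and of $(y-1)v$ are supported in $[-D,D]$. Choose $E\geq2D$ such that $1+y+\cdots+y^{E-1}$ annihilates $V_0$, and put $N=(n+2)E$. For some $p_i$, the displayed element equals $(v,e)$ modulo $(y^N-1)V\rtimes N\Z$. In particular, its $V_0$-component is that of $v$.

Replace the $p_i$ by the $p'_i$ of Lemma \ref{cluster}. The $V_0$-component does not change, and $p'_n=e$. The last part of that lemma, applied to each $V_1$-coordinate of $\sum(y^{p_i}-y^{p_{i-1}})v_i-(y-1)v$, shows that the $V_1$-component now equals that of $v$ too.
\end{proof}

\subsection{The construction}
Partition $\N$ into consecutive intervals $I_1,I_2,\ldots$ with $|I_r|=r+1$. The least element of each interval is a {\em prime level}, and the others are {\em even levels}. For $j\in I_r$, put
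$$
M_j=r!,\qquad D_j=3M_j^2,\qquad w_j=(1+z^{M_j})\sum_{i=0}^{M_j-1}z^{(2M_j+1)i}.
$$
These polynomials have the following two properties.
\begin{itemize}
\item[(W1)] If $c\in\K$, then for all large $j$, $cw_j$ lies in $\B$ and is supported in $[-D_j,D_j]$.
\item[(W2)] If $0\neq f\in\B$ and $m\geq1$, then for all large $j$ the support of $fw_j$ meets every residue class modulo $m$.
\end{itemize}
For (W1), note that $\deg w_j<2M_j^2$ and that any non-zero element of $\B$ eventually divides $1+z^{M_j}$. For (W2), note that eventually $m\mid M_j$ and the translates $z^{(2M_j+1)i}(1+z^{M_j})f$ have disjoint supports.

Define recursively
$$
E_j=\big((N_0+\cdots+N_{j-1}+2D_j)!\big)^2,
$$
with $N_j=100E_j^2$ at even levels and $N_j$ any prime greater than $100E_j^2$ at prime levels. Note that $2N_j\mid N_l$ if $j<l$ and $l$ is an even level.

Let $C_j=\{j\}\times\Z/N_j$ and $\X=\bigcup_jC_j$. We write $\X_{<j}=\bigcup_{l<j}C_l$, and similarly for other ranges. Let $t(j,x)=(j,x+1)$. For $u\in\B$ supported in $[-N_j/8,N_j/8]$, let $[u]_j$ be the product of the transpositions
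$$
(j,\lfloor N_j/2\rfloor+e)\longleftrightarrow(j+1,e),\qquad e\in\operatorname{supp}u.
$$
Involutions belonging to different $j$ have disjoint supports. Also $[u]_j[u']_j=[u+u']_j$ and $t^p[u]_jt^{-p}=[z^pu]_j$, whenever these are defined. For $c\in\K$ and $J$ large enough for (W1) to hold from $J$ on, set
$$
\beta_J(c)=\prod_{j\geq J}[cw_j]_j .
$$
Let $\FSym(\X)$ be the group of finitary permutations. Then $(c,m)\mapsto\beta_J(c)t^m$ defines an injective homomorphism $\K\rtimes\Z\to\Sym(\X)/\FSym(\X)$, independent of $J$. If a permutation $\gamma$ agrees with $\beta_J(c)t^m$ off a finite set, we write $\bar\gamma=(c,m)$ and call $m$ its slope.

Our group is
$$
\Gamma=\langle t,a\rangle,\qquad\text{where }a=\beta_0(1).
$$
It is transitive on $\X$, and $\bar\Gamma=Q$. If $\bar s=(f,m)$ with $m\neq0$, then taking $c=f/(1+z^m)$ and $\beta=\beta_J(c)$ gives
\begin{equation}\label{conj}
s=\beta\sigma\beta,\qquad\text{where }\beta^2=1\text{ and }\sigma=t^m\text{ off a finite set.}
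\end{equation}
In particular, all orbits of $s$ are finite.

\subsection{Subgroups}
Call a finitely generated $L\leq\Gamma$ {\em large} if $\bar L$ contains both a non-trivial element of slope $0$ and an element of non-zero slope. Otherwise call it {\em small}.

If $L$ is small, then $\bar L$ is finite or infinite cyclic. In the first case $L\cap\FSym(\X)$ is finitely generated, so $L$ is finite. In the second case $L$ is generated by an element $s$ of non-zero slope and by permutations supported in a finite $s$-invariant set, so $\langle s\rangle$ has finite index in $L$. In both cases all orbits of $L$ are finite.

\begin{lemma}\label{large}
A large subgroup $L$ has a cofinite orbit $O$, and $\Alt(O)\leq L$.
\end{lemma}

\begin{proof}
If a permutation group contains the alternating group of a cofinite set, then by taking conjugates it contains that of its cofinite orbit. So we may pass to a subgroup and conjugate as in \eqref{conj}. We may thus assume that $L=\langle\sigma,b\rangle$, where $\bar\sigma=(0,m)$ and $\bar b=(f,0)$ with $m>0$ and $f\neq0$. Fix $J$ such that $\sigma=t^m$ and $b=\beta_{J-1}(f)$ on $\X_{\geq J}$, and such that (W2) holds for $j\geq J$.

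For $j\geq J$, every $\sigma$-orbit in $C_j$ contains a point that $b$ maps into $C_{j+1}$, by (W2). At a large prime level, $C_j$ is a single $\sigma$-orbit. Hence $\X_{\geq J}$ lies in one orbit $O$.

We show that $L$ is primitive on $O$. Let $\sim$ be an invariant equivalence relation on $O$ with $x\sim y$ for some $x\neq y$. Choose a prime level $j>J$ with $N_j>m$ and $x,y\in\X_{<j}$. The generators and their inverses map $\X_{<j}$ into $\X_{\leq j}$. Applying them one at a time until one of the two points leaves $\X_{<j}$, we may assume that $x\in C_j$ and $y\in\X_{\leq j}$. For $k=|\X_{<j}|!$, the element $\sigma^k$ fixes $\X_{<j}$ pointwise and rotates $C_j$ non-trivially. So either $y\in C_j$, or $x\sim y=\sigma^ky\sim\sigma^kx$. In both cases two distinct points of $C_j$ are equivalent. As $\sigma$ acts on $C_j$ as a cycle of prime length, $C_j$ lies in a single class. This class is invariant under $\sigma$, and also under $b$, which fixes a point of $C_j$. So it is all of $O$.

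Next, $L\cap\FSym(\X)$ acts non-trivially on $O$. Otherwise the normal closure of $b$ would act on $O$ as a non-trivial abelian group. By primitivity it would be transitive, hence regular, although $b$ has fixed points in $O$.

By the Jordan--Wielandt theorem \cite[Theorem 3.3D]{dixon}, a primitive group on an infinite set that contains a non-trivial finitary permutation contains the alternating group. So the group induced by $L$ on $O$ contains $\Alt(O)$. The same holds for the pointwise stabiliser in $L$ of the finite set $\X\setminus O$, since it has finite index and $\Alt(O)$ is infinite and simple.
\end{proof}

\begin{lemma}
The kernel of $\Gamma\to Q$ is $\Alt(\X)$.
\end{lemma}

\begin{proof}
The kernel contains $\Alt(\X)$ by Lemma \ref{large}. As $a^2=1$, the standard presentation of $Q$ shows that it is normally generated by the commutators $[a,t^kat^{-k}]$. Given $k$, write $a=a'a''$ with $a''=\beta_J(1)$ and $J$ large. Then $\langle a'',t^ka''t^{-k}\rangle$ is abelian, and its support is disjoint from that of $\langle a',t^ka't^{-k}\rangle$. So $[a,t^kat^{-k}]=[a',t^ka't^{-k}]$. This is a commutator of finitary permutations, hence even.
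\end{proof}

For finite $F\subseteq\X$ and $N\geq1$, let
$$
\Gamma(F,N)=\{\gamma\in\Gamma\mid\gamma\text{ fixes }F\text{ pointwise and }\bar\gamma\in Q_N\}.
$$
Let $\mathcal F$ be the family of subgroups that contain some $\Gamma(F,N)$. It is closed under conjugation and finite intersections.

\begin{lemma}\label{family}
The members of $\mathcal F$ are finitely generated and satisfy (a) of Corollary \ref{suff}.
\end{lemma}

\begin{proof}
The group $\Alt(\X)$ is highly transitive on $\X$ and maps trivially to $Q$. So $\Gamma$ has finitely many orbits on each $\X^k\times Q/Q_N\times Q/Q_{N'}$, which gives (a), and $\Gamma(F,N)$ maps onto $Q_N$.

Choose a finitely generated $L\leq\Gamma(F,N)$ with $\bar L=Q_N$. Then $\Gamma(F,N)=L\Alt(\X\setminus F)$. By Lemma \ref{large}, $L$ contains the alternating group of a cofinite set, and finitely many further elements suffice to generate $\Alt(\X\setminus F)$. So $\Gamma(F,N)$ is finitely generated. By (a), any subgroup containing it is a finite union of its double cosets, and so is finitely generated too.
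\end{proof}

\subsection{Products of subgroups}
It remains to verify (b). The main step concerns cyclic subgroups, and it is here that the long runs of even levels are used.

\begin{lemma}\label{cyclic}
Let $g_1,\ldots,g_n,s_1,\ldots,s_n\in\Gamma$, where $s_i$ has slope $m_i\neq0$. For $k\in\Z^n$, put $W(k)=g_1s_1^{k_1}\cdots g_ns_n^{k_n}$. There are $F$ and $N$ such that, if $W(k)\in\Gamma(F,N)$ for some $k$, then $W(k')=1$ for some $k'$.
\end{lemma}

\begin{proof}
Write $s_i=\beta_i\sigma_i\beta_i$ as in \eqref{conj}, and let $e_i$ be the slope of $g_i$. Put
$$
u_0=g_1\beta_1t^{-e_1},\qquad u_i=\beta_ig_{i+1}\beta_{i+1}t^{-e_{i+1}}\quad(0<i<n),\qquad u_n=\beta_n .
$$
Then $\bar u_i=(d_i,0)$ for some $d_i\in\K$. Given $k$, let $T_0=1$ and $T_i=T_{i-1}t^{e_i}\sigma_i^{k_i}$, and let $p_0=0$ and $p_i=p_{i-1}+e_i+m_ik_i$. Then
$$
W(k)=\Big(\prod_{i=0}^nT_iu_iT_i\inv\Big)T_n,\qquad\overline{W(k)}=\Big(\sum_{i=0}^nd_iz^{p_i},\ p_n\Big).
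$$

Choose $r$ greater than $(n+1)^2$ and all $|m_i|$. Let $D$ be the common value of $D_j$ for $j\in I_r$, and put $\Delta=[-D,D]\cap\Z$. By taking $r$ large, we can arrange the following for all $j\in I_r$ and all $i$.
\begin{itemize}
\item For $l\geq j$, the element $d_iw_l$ lies in $\B$ and is supported in $[-D_l,D_l]$.
\item $\sigma_i=t^{m_i}$ on $\X_{\geq j}$. So, for any $k$, $T_i$ preserves $\X_{<j}$ and equals $t^{p_i}$ on $\X_{\geq j}$.
\item $u_i=u_i^-u_i^+$, where $u_i^+=\beta_j(d_i)$ and $u_i^-$ is supported in $\X_{<j}\cup(\{j\}\times\Delta)$.
\end{itemize}
With $j^*=\max I_r$, put $F=\X_{\leq j^*}$ and $N=N_{j^*}$. Suppose that $W(k)\in\Gamma(F,N)$.

{\em Step 1: choice of a level.} Say that an integer $p$ {\em spoils} an even level $j\in I_r$ if it is within $2D$ of $N_j/2$ modulo $N_j$. If $p$ spoils $l$, then it is within $2D$ of $0$ modulo $N_j$ for every even level $j<l$ in $I_r$, since $2N_j\mid N_l$. So $p$ spoils at most one level. There are $r>(n+1)^2$ even levels in $I_r$. We can therefore fix one, $j$, that is spoilt by none of the differences $p_i-p_{i'}$. Let
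$$
\Omega=\X_{<j}\cup\Big(\{j\}\times\bigcup_i(p_i+\Delta)\Big),\qquad v_i^\pm=T_iu_i^\pm T_i\inv .
$$
Each $v_i^-$ is supported in $\Omega$. By the choice of $j$, each $v_i^+$ fixes $\Omega$ pointwise. As $N_j\mid p_n$, the permutation $T_n$ is the identity on $C_j$ and preserves $\Omega$. Since $W(k)$ fixes $\Omega\subseteq F$ pointwise, we conclude that
\begin{equation}\label{local}
v_0^-\cdots v_n^-T_n=1\quad\text{on }\Omega.
\end{equation}

{\em Step 2: new exponents.} Apply Lemma \ref{cluster} to the $p_i$ with the parameters $D$, $E_j$, $N_j$. As $E_j\geq2D>2(n+1)^2$, we obtain $p_i'$ with $|p'_i|\leq E_j^2$, and $p'_n=0$. Since $z^{N_j}-1$ divides $\sum(d_iw_j)z^{p_i}$, the lemma also gives
\begin{equation}\label{zero}
\sum_id_iz^{p_i'}=0 .
\end{equation}
Define $k'$ by $p'_i=p'_{i-1}+e_i+m_ik'_i$. Then $E_j$ divides $m_i(k'_i-k_i)$, while $m_i\cdot|\X_{<j}|!$ divides $E_j$. So $k_i'$ is an integer, and $\sigma_i^{k_i'}=\sigma_i^{k_i}$ on $\X_{<j}$. Using primes for the objects associated with $k'$, we have $T'_i=T_i$ on $\X_{<j}$.

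{\em Step 3: $W(k')=1$.} For $l\geq j$ we have $|p'_i|+D_l<N_l/8$. Hence
$$
v_i'^{\,+}=\prod_{l\geq j}[z^{p'_i}d_iw_l]_l ,
$$
and these permutations are supported off $\Omega'$. Their product is $1$ by \eqref{zero}. Thus $W(k')=v_0'^{\,-}\cdots v_n'^{\,-}T'_n$, and this is supported in $\Omega'$, as $p'_n=0$.

By Lemma \ref{cluster}, there is a bijection $\Omega\to\Omega'$ that is the identity on $\X_{<j}$ and sends $(j,p_i+e)$ to $(j,p'_i+e)$ for all $i$ and all $e\in\Delta$. It agrees with $T'_iT_i\inv$ on the support of $v_i^-$, so it conjugates $v_i^-$ to $v_i'^{\,-}$. It also conjugates $T_n|_\Omega$ to $T'_n|_{\Omega'}$. Now \eqref{local} gives $W(k')=1$.
\end{proof}

\begin{prop}\label{sep}
The family $\mathcal F$ satisfies (b) of Corollary \ref{suff}.
\end{prop}

\begin{proof}
Let $L_1,\ldots,L_n\leq\Gamma$ be finitely generated and let $g\notin L_1\cdots L_n$. If $F_i$ is finite and $L_i$-invariant, then $L_i$ normalises $\Gamma(F_i,N)$, so
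$$
K_i=L_i\,\Gamma(F_i,N)\in\mathcal F .
$$
We shall choose $F_i$ and $N$ so that $g\notin K_1\cdots K_n$.

Suppose first that all $L_i$ are small. Then $g\inv L_1\cdots L_n$ omits $1$ and is a finite union of singletons and of sets $g_1\langle s_1\rangle\cdots g_m\langle s_m\rangle$, where the $s_i$ have non-zero slope. By Lemma \ref{cyclic}, it is disjoint from some $\Gamma(F,N)$. Choose finite $L_i$-invariant sets $F_i$ with $F_1\supseteq\cdots\supseteq F_n\supseteq F$. Then $\Gamma(F_i,N)\leq K_{i+1}$, so
$$
K_1\cdots K_n=L_1\cdots L_n\,\Gamma(F_n,N),
$$
which omits $g$.

Now suppose that some $L_{i_0}$ is large. For each large $L_i$, let $F_i$ be the complement of its cofinite orbit. For the small $L_i$, working outwards from $i_0$, choose a finite invariant $F_i$ that contains $F_{i+1}$ if $i<i_0$, and contains $F_{i-1}$ if $i>i_0$. Put $L_i^*=L_i\Alt(\X\setminus F_i)$. For large $L_i$ we have $L_i^*=L_i$ by Lemma \ref{large}. For small $L_i$, the group $\Alt(\X\setminus F_i)$ is absorbed by the neighbouring factor on the side of $i_0$. Hence
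$$
L_1^*\cdots L_n^*=L_1\cdots L_n .
$$
Let $L_i^0$ be the pointwise stabiliser of $F_i$ in $L_i$, and write $L_i=\Lambda_iL_i^0$ with $\Lambda_i\subseteq L_i$ finite. The image $H_i$ of $L_i^0$ in $Q$ is finitely generated. Any $\gamma\in\Gamma$ that fixes $F_i$ pointwise and has $\bar\gamma\in H_i$ belongs to $L_i^0\Alt(\X\setminus F_i)\leq L_i^*$. By Lemma \ref{lamp}, we can choose $N$ so that, for all $\lambda_i\in\Lambda_i$,
$$
\bar g\in\bar\lambda_1H_1\cdots\bar\lambda_nH_nQ_N\quad\Longrightarrow\quad\bar g\in\bar\lambda_1H_1\cdots\bar\lambda_nH_n .
$$

Assume that $g=\gamma_1\cdots\gamma_n$ with $\gamma_i\in K_i$, say $\gamma_i\in\lambda_iL_i^0\Gamma(F_i,N)$. Then $\bar g=\bar\lambda_1h_1\cdots\bar\lambda_nh_n$ for some $h_i\in H_i$. Since $\Alt(\X)$ is highly transitive, there are $\gamma_i'\in\Gamma$ with image $\bar\lambda_ih_i$ in $Q$ that agree with $\gamma_i$ on $F_i\cup\gamma_{i+1}\cdots\gamma_nF_n$. Then $\lambda_i\inv\gamma_i'$ fixes $F_i$ pointwise and has image $h_i$, so $\gamma'_i\in L_i^*$. Moreover, $(\gamma'_1\cdots\gamma'_n)\inv g$ fixes $F_n$ pointwise and maps trivially to $Q$, so it lies in $\Alt(\X\setminus F_n)$. Thus $g\in L_1^*\cdots L_n^*$, a contradiction.
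\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
By Lemma \ref{family}, Proposition \ref{sep} and Corollary \ref{suff}, the group $\Gamma$ has a generic representation.

There are continuum many choices of the primes $N_j$. The group $\Alt(\X)$ is the unique minimal normal subgroup of $\Gamma$, has trivial centraliser, and has automorphism group $\Sym(\X)$ \cite[Section 8.2]{dixon}. So the pair $(\Gamma,t)$ determines the cycle type of $t$, and hence the sequence $(N_j)$. As $\Gamma$ is countable, each isomorphism type arises from only countably many sequences.
\end{proof}

Two questions remain. We do not know whether the sufficient condition of Corollary \ref{suff} is also necessary, which would give a form of Theorem \ref{main} that refers only to subgroups. Nor do we know whether a finitely presented group, or a residually finite group, can have a generic representation without having (RZ). By Corollary \ref{thin}, any such group would be thin.

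\end{document}
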